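\documentclass[10pt,english]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}
\title{Proper time and geometry from causal horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franchini proposed to measure time by the number of initial pair creations that can influence an event, and built the resulting spacetime lattice in one space dimension. We determine the geometry of this lattice in every dimension $d$. For any continuous positive density of sources the lattice, read as a causal set, has a Lorentzian continuum limit. The proper time of the limit is at most an explicit constant times the count, and for $d\geq2$ the two agree exactly when the sources are uniform in a conformal model of a space of constant curvature. Uniform sources in flat space give the Friedmann universe with scale factor $\tau^{1-1/d}$, which for $d=3$ is the Einstein--de Sitter universe. We also prove that for $d\geq2$ the order relation of the lattice fixes every source exactly, up to one global similarity, if the voids at distance $R$ from the origin have size $o(R)$. This can fail for voids of size $\delta R$, however small $\delta$ is.

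~

\noindent\textit{keywords: emergent time, causal sets, world crystal, rigidity}
\end{abstract}

We show that the time obtained by counting pair creations is a proper time for homogeneous sources, and we find the spacetime in which it is measured. In \cite{Franchini} the count divides Minkowski space into an ordered sequence of regions, whose lattice structure is worked out for $d=1$. No duration or distance is attached to that lattice. Here we extend the horizon recursion of \cite{Franchini} to all dimensions (statement A), and then prove three results: a continuum limit (B), a sharp comparison between the count and the proper time, with all cases of equality (C), and an exact reconstruction of the sources from the causal order (D). The line turns out to be exceptional: for $d=1$ the limit is always flat and the lattice forgets the distances between the sources.

\paragraph{Sources and cells}

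We put $c=1$ and work in the half $t\geq0$ of the $d+1$ Minkowski spacetime, the past being its mirror image. The pairs are created at $t=0$, at the points of a locally finite set $V\subset\mathbb{R}^{d}$. We call these points sources (they are the observers of \cite{Franchini}). To an event $p=(x,t)$ we attach the closed ball $B(p)$ of center $x$ and radius $t$. The causal order $p\leq q$ is then the inclusion $B(p)\subseteq B(q)$. The sources that influence $p$, and the age of $p$, are
\begin{equation}
S_{V}(p):=V\cap B(p),\qquad\alpha_{V}(p):=|S_{V}(p)|.
\end{equation}
A \emph{cell} is the set of all events influenced by the same set $S$ of sources, so the isochronic region of age $\alpha$ is the union of the cells with $|S|=\alpha$. The \emph{crystal} is the family
\begin{equation}
\mathcal{L}_{V}:=\{S_{V}(p):\,p\in\mathbb{R}^{d}\times[0,\infty)\},
\end{equation}
ordered by inclusion. Its least element is $\emptyset$ and its atoms are the single sources. The age of a cell is the number of atoms below it, and so depends only on the order. For $d=1$ and $V$ unbounded on both sides, $\mathcal{L}_{V}$ is the family of finite intervals of $\mathbb{Z}$. This is the square lattice drawn in \cite{Franchini}.

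In higher dimension the cells are described by the lifting used for higher order Voronoi diagrams \cite{ES}. Replace $t$ by $z=t^{2}-|x|^{2}$. Then
\begin{equation}
y\in B(p)\quad\Longleftrightarrow\quad H_{y}(x,z):=z+2x\cdot y-|y|^{2}\geq0,\label{eq:lift}
\end{equation}
and the light cones become a locally finite arrangement of hyperplanes. Each half space $H_{y}\geq0$ lies in the physical region $z\geq-|x|^{2}$. A small increase of $z$ moves an event off all the hyperplanes without changing its cell. Hence, up to boundaries, the cells with $S\neq\emptyset$ are the convex chambers of the arrangement on which some $H_{y}$ is positive. The vertices of the arrangement are the events lying on the cones of $d+1$ affinely independent sources, and we call them \emph{cusps}. The dual complex is the rhomboid tiling of Edelsbrunner and Osang \cite{EO}. We say that $V$ is \emph{generic} if no sphere passes through $d+2$ sources.

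\paragraph{Horizon recursion}

The causal horizon of age $\alpha\geq1$ is the graph of $T_{V}^{\alpha}(x)$, the $\alpha$-th smallest of the distances from $x$ to the sources. This function is $1$-Lipschitz. An event is on the graph when its closed ball has at least $\alpha$ sources and its open ball has fewer than $\alpha$. Let $\mathcal{E}^{\alpha}$ be the set of future endpoints of the maximal light--like segments contained in this horizon. It can be read from the surface without knowing $V$.

\medskip
\noindent\textbf{(A)} \emph{In every dimension, if there are more than $\alpha$ sources,}
\begin{equation}
T_{V}^{\alpha+1}(x)=\inf_{(x',t')\in\mathcal{E}^{\alpha}}\{\,t'+|x-x'|\,\}.\label{eq:rec}
\end{equation}

Let $p\in\mathcal{E}^{\alpha}$. If only one source were on $\partial B(p)$, the horizon near $p$ would be the cone of that source, and the segment would continue beyond $p$. So there are at least two. The ball of an earlier event of the segment contains at least $\alpha$ sources, lies in $B(p)$, and touches $\partial B(p)$ at one point only. Thus $\alpha_{V}(p)\geq\alpha+1$, and the Lipschitz property gives ``$\leq$'' in (\ref{eq:rec}).

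Conversely, let $y$ be the $(\alpha+1)$-th nearest source to $x$, and follow the light ray $(y+su,s)$ with $u=(x-y)/|x-y|$. Its ball always has $y$ on the boundary, and contains another source $w$ when
\begin{equation}
2s\,u\cdot\frac{w-y}{|w-y|^{2}}\geq1.
\end{equation}
If $x$ avoids countably many hyperplanes, the $\alpha$ nearest sources to $x$ enter at distinct times $0<s_{1}<\dots<s_{\alpha}<|x-y|$, and no other source enters before $|x-y|$. The ray is in the horizon of age $\alpha$ just before $s_{\alpha}$ and out of it just after. The event at $s_{\alpha}$ therefore belongs to $\mathcal{E}^{\alpha}$ and gives equality in (\ref{eq:rec}). Both sides are continuous, so equality holds for all $x$.

For $d=1$ the set $\mathcal{E}^{\alpha}$ consists of cusps, and we recover the holographic rule of \cite{Franchini}. In higher dimension the new cascades start from the ridges where two cones meet. Equation (\ref{eq:rec}) is a spacetime form of the passage from one Voronoi order to the next \cite{Lee}.

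\paragraph{Continuum limit}

We assign a geometry to the crystal by the rule of causal set theory \cite{BLMS}: the order gives the light cones, and the number of elements gives the volume. Reconstruction theorems for this rule, such as \cite{Braun}, start from independent points sampled in a given spacetime. Here the only data are on the initial slice, and the volume element has to be found.

Let $U\subseteq\mathbb{R}^{d}$ be open and connected, and let $\rho$ be continuous and positive on $U$. We take generic sets $V_{N}$ such that, as $N\to\infty$,
\begin{equation}
\frac{1}{N}\sum_{y\in V_{N}}\varphi(y)\longrightarrow\int\varphi\,\rho\,dy\qquad\text{for all }\varphi\in C_{c}(U).\label{eq:dens}
\end{equation}
This holds almost surely for $N$ independent sources of probability density $\rho$. It also holds almost surely for $V_{N}=N^{-1/d}V$, with $V$ a Poisson sample of constant density, and in that case the limit describes the late times of one fixed crystal. No independence is used below.

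We write $S_{N}$, $\alpha_{N}$, $\mathcal{L}_{N}$ for the objects built on $V_{N}$, and consider the region $\mathcal{D}=\{p:\,t>0,\ B(p)\subset U\}$. For a unit vector $u$ let $\ell(u)=(u,1)$. For a finite measure $\mu$ on the unit sphere $\mathbb{S}^{d-1}$ define
\begin{equation}
I(\mu)^{d+1}:=\frac{1}{(d+1)!}\int|\det(\ell(u_{0}),\dots,\ell(u_{d}))|\,\mu(du_{0})\cdots\mu(du_{d}).\label{eq:I}
\end{equation}
With $du$ the surface measure (the counting measure if $d=1$), we put on $\mathcal{D}$
\begin{equation}
\theta(p):=\int_{B(p)}\rho\,dy,\qquad\mu_{p}(du):=t^{d-1}\rho(x+tu)\,du,\qquad\Omega(p):=I(\mu_{p}),
\end{equation}
and introduce the metric
\begin{equation}
g:=\Omega^{2}\,(-dt^{2}+dx^{2}).\label{eq:g}
\end{equation}

\noindent\textbf{(B)} \emph{Let $p,q\in\mathcal{D}$. Then $\alpha_{N}(p)/N\to\theta(p)$. For large $N$, $S_{N}(p)\subseteq S_{N}(q)$ holds if and only if $p\leq q$. The cells shrink to points, uniformly on compact subsets of $\mathcal{D}$. The counting measures of the cusps and of the cells, divided by $N^{d+1}$, both converge vaguely to the volume of $g$. Finally, if $J(p,q)=\{r:\,p\leq r\leq q\}$ and $p\leq q$,}
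\begin{equation}
\frac{|\{S\in\mathcal{L}_{N}:\,S_{N}(p)\subseteq S\subseteq S_{N}(q)\}|}{N^{d+1}}\longrightarrow\mathrm{vol}_{g}\,J(p,q).\label{eq:interval}
\end{equation}

Here each cell is counted at any one of its events. The count in (\ref{eq:interval}) involves only the order of the crystal, and $g$ is the only metric with these cones and these volumes.

The limit of the age follows from (\ref{eq:dens}). If $p\leq q$ the inclusion holds for every $N$. Otherwise $B(p)\setminus B(q)$ contains a nonempty open subset of $U$, and hence a source for large $N$.

Next we locate the cells. Write $p\pm\varepsilon=(x,t\pm\varepsilon)$. Let $\mathcal{K}\subset\mathcal{D}$ be compact, and take $\varepsilon>0$ so small that $\mathcal{K}\pm2\varepsilon\subset\mathcal{D}$. We claim that for large $N$, for all $p,q\in\mathcal{K}$ and for every event $r$,
\begin{equation}
S_{N}(p)\subseteq S_{N}(r)\subseteq S_{N}(q)\quad\Longrightarrow\quad p-\varepsilon\leq r\leq q+\varepsilon.\label{eq:sandwich}
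\end{equation}
The union of the balls $B(q+\varepsilon)$, $q\in\mathcal{K}$, is compact in $U$. By (\ref{eq:dens}), for large $N$ every ball of radius $\varepsilon/4$ in this union contains a source. Using the small balls that touch $\partial B(p)$ from inside, we see that in every direction $u$ the support function of $S_{N}(p)$ is at least $x\cdot u+t-\varepsilon$. So the convex hull of $S_{N}(p)$ contains $B(p-\varepsilon)$, and the same is true of $B(r)$. In particular $B(r)$ has radius at least $\varepsilon$. It meets $B(q)$, since both contain $S_{N}(p)$. If it were not contained in $B(q+\varepsilon)$, we could slide a ball of radius $\varepsilon/4$ inside $B(r)$ until its center is at distance $\varepsilon/2$ from $B(q)$. That ball would contain a source of $S_{N}(r)\setminus S_{N}(q)$, which is impossible. This proves (\ref{eq:sandwich}), and the case $p=q$ shows that the cells shrink.

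To count the cusps, take $\varphi\in C_{c}(\mathcal{D})$. For affinely independent $y_{0},\dots,y_{d}$ let $\Phi(y_{0},\dots,y_{d})=\varphi(x,t)$, where $x$ and $t$ are the center and radius of their circumsphere. Put $\Phi=0$ on the dependent tuples. Then $\Phi$ is bounded, has compact support in $U^{d+1}$, and is continuous outside a Lebesgue null set. By genericity each cusp comes from exactly $(d+1)!$ tuples, so (\ref{eq:dens}) gives
\begin{equation}
\frac{1}{N^{d+1}}\sum_{\text{cusps }r}\varphi(r)\longrightarrow\frac{1}{(d+1)!}\int\Phi\,\prod_{i=0}^{d}\rho(y_{i})\,dy_{i}=\int\varphi\,\Omega^{d+1}dx\,dt.\label{eq:cusps}
\end{equation}
The last equality is the spherical Blaschke--Petkantschin formula \cite[Theorem 7.3.1]{SW}, which says that for $y_{i}=x+tu_{i}$
\begin{equation}
dy_{0}\cdots dy_{d}=t^{d^{2}-1}\,|\det(\ell(u_{0}),\dots,\ell(u_{d}))|\,dx\,dt\,du_{0}\cdots du_{d}.
\end{equation}
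Formulas of this type also give the known mean face numbers of Poisson mosaics of fixed order \cite{EN}.

To pass from cusps to cells, choose a linear height function of $(x,z)$ that is not constant on any line of the arrangement (\ref{eq:lift}). A bounded chamber has exactly one lowest vertex. A cusp lies on exactly $d+1$ hyperplanes, so it is the lowest point of exactly one of the $2^{d+1}$ chambers around it. The cells that meet a compact neighborhood of the support of $\varphi$ have diameter $o(1)$, and this neighborhood contains $O(N^{d+1})$ cusps. The matching of cells with their lowest vertices therefore changes the sum in (\ref{eq:cusps}) by $o(N^{d+1})$.

Finally, every cell that meets $J(p,q)$ is counted in (\ref{eq:interval}), and by (\ref{eq:sandwich}) every cell counted lies in $J(p-\varepsilon,q+\varepsilon)$. These diamonds have boundaries of zero volume. Letting $N\to\infty$ and then $\varepsilon\to0$ completes the proof of (B).

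\paragraph{Proper time}

The limit carries two clocks. One is the rescaled age $\theta$. The other is the cosmological time $\tau_{g}(q)$ \cite{AGH}, the supremum of the $g$-lengths of the future directed causal curves of $\mathcal{D}$ that end at $q$. Let $\sigma$ be the uniform probability on the sphere, and $\kappa_{d}:=I(\sigma)$. Then $(d+1)\kappa_{d}^{d+1}$ is the mean volume of a simplex with $d+1$ independent uniform vertices on the unit sphere. This mean is $1$, $3/(2\pi)$ and $4\pi/105$ for $d=1,2,3$ \cite{Miles}, so that
\begin{equation}
\kappa_{1}=2^{-1/2},\qquad\kappa_{2}=(2\pi)^{-1/3},\qquad\kappa_{3}=(\pi/105)^{1/4}.
\end{equation}

\noindent\textbf{(C)} \emph{For every density $\rho$,}
\begin{equation}
\tau_{g}\leq\kappa_{d}\,\theta.\label{eq:clock}
\end{equation}
\emph{For $d=1$ this is always an equality. For $d\geq2$ it is an equality on all of $\mathcal{D}$ if and only if there are $A,C\in\mathbb{R}$ and $b\in\mathbb{R}^{d}$ such that on $U$}
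\begin{equation}
\rho(y)^{-1/d}=A|y|^{2}+b\cdot y+C.\label{eq:quad}
\end{equation}

The function $\theta$ is $C^{1}$, and its derivatives are
\begin{equation}
P:=(\nabla_{x}\theta,\partial_{t}\theta)=\int\ell(u)\,\mu_{p}(du).
\end{equation}
For smooth $\rho$ this follows from polar coordinates and the divergence theorem, and in general by locally uniform approximation. The vector $P=(P_{x},P_{t})$ satisfies $P_{t}>|P_{x}|$. Put $m=(P_{t}^{2}-|P_{x}|^{2})^{1/2}$. We first prove the local bound
\begin{equation}
\Omega(p)\leq\kappa_{d}\,m(p),\label{eq:local}
\end{equation}
with equality if and only if $\rho^{-1/d}$ agrees on $\partial B(p)$ with an affine function.

We need the following fact. If $\nu$ has a continuous positive density and total mass $|\nu|$, then
\begin{equation}
I(\nu)\leq\kappa_{d}\,|\nu|,\qquad\text{with equality exactly for }\nu=|\nu|\,\sigma.\label{eq:zon}
\end{equation}
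This Euclidean step is only a tool, and we claim no novelty for it. The extremal problem is a special case of one posed in \cite{Bilyk}, and the argument follows the zonoid method of Matheron and Thomas for random hyperplanes \cite[Section 4.6]{SW}.

Let $Z_{\nu}$ be the centered convex body with support function $\zeta\mapsto\frac{1}{2}\int|\zeta\cdot\ell(u)|\,\nu(du)$. Its volume is $I(\nu)^{d+1}$ \cite[Section 5.3]{Schneider}. It determines $\nu$, because an even measure on a sphere is determined by its cosine transform \cite[Section 3.5]{Schneider} and no two vectors $\ell(u)$ are opposite. Since $Z_{\nu+\nu'}=Z_{\nu}+Z_{\nu'}$, the Brunn--Minkowski inequality makes $I$ concave. It is also weakly continuous and invariant under $O(d)$. Averaging $\nu$ over $O(d)$ gives the inequality in (\ref{eq:zon}). If equality holds, then for each $R\in O(d)$
\begin{equation}
\kappa_{d}|\nu|\geq I\Big(\frac{\nu+R\nu}{2}\Big)\geq\frac{I(\nu)+I(R\nu)}{2}=\kappa_{d}|\nu|.
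\end{equation}
Equality in the Brunn--Minkowski inequality forces the full dimensional bodies $Z_{\nu}$ and $Z_{R\nu}$ to be homothetic \cite[Section 7.1]{Schneider}. They have the same center and volume, so they coincide. Hence $R\nu=\nu$ for every $R$, and $\nu$ is uniform.

Applied directly to $\mu_{p}$, (\ref{eq:zon}) gives only $\Omega\leq\kappa_{d}P_{t}$. To reach (\ref{eq:local}) we change frame. A boost $\Lambda$ of velocity $v$ acts by
\begin{equation}
\Lambda\ell(u)=k(u)\,\ell(u'),\qquad k(u)=\frac{1-v\cdot u}{\sqrt{1-|v|^{2}}},\qquad du'=k(u)^{1-d}\,du.
\end{equation}
The last identity holds because $\Lambda$ preserves the metric induced on the light cone, so that $u\mapsto u'$ scales lengths by $1/k$. Let $\nu$ be the image of $k\mu_{p}$ under $u\mapsto u'$. Since $\det\Lambda=1$,
\begin{equation}
I(\nu)=\Omega(p),\qquad\int\ell\,d\nu=\Lambda P,\qquad\frac{d\nu}{du'}=t^{d-1}k(u)^{d}\rho(x+tu).\label{eq:boost}
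\end{equation}
For $v=P_{x}/P_{t}$ we have $\Lambda P=(0,m)$. Then $|\nu|=m$, and (\ref{eq:local}) follows from (\ref{eq:zon}). In case of equality $\nu$ is uniform, so $\rho(x+tu)^{-1/d}$ is proportional to $1-v\cdot u$. Conversely, an affine function that is positive on the unit sphere is proportional to $1-v\cdot u$ for some $|v|<1$. The boost with this velocity makes $\nu$ uniform. Then $\Lambda P=(0,|\nu|)$, so $|\nu|=m$ and equality holds.

Along a future directed causal curve, with $s$ its $g$-length, the reversed Cauchy--Schwarz inequality gives
\begin{equation}
\dot{s}=\Omega\sqrt{\dot{t}^{2}-|\dot{x}|^{2}}\leq\frac{\Omega}{m}\,\dot{\theta}\leq\kappa_{d}\,\dot{\theta}.\label{eq:curve}
\end{equation}
Integration proves (\ref{eq:clock}).

Suppose now that (\ref{eq:local}) is strict at some $q=(x_{q},t_{q})$. There are $\varepsilon,\delta>0$ such that $\Omega/m\leq\kappa_{d}-\delta$ and $P_{t}-|P_{x}|\geq\delta$ in the part of the past of $q$ with $t\geq t_{q}-\varepsilon>0$. Any causal curve ending at $q$, extended to the past if necessary, crosses this part, and $\theta$ grows there by at least $\delta\varepsilon$. By (\ref{eq:curve}), $\tau_{g}(q)\leq\kappa_{d}\theta(q)-\delta^{2}\varepsilon$. Thus equality everywhere in (\ref{eq:clock}) requires $h=\rho^{-1/d}$ to be affine on the boundary of every closed ball in $U$.

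For $d\geq2$ this forces (\ref{eq:quad}). Suppose first that $h$ is smooth. The sum $h(x+tu)+h(x-tu)$ does not depend on $u$, and letting $t\to0$ gives $\partial_{i}\partial_{j}h=2A(x)\delta_{ij}$. For $j\neq i$ we get $2\partial_{i}A=\partial_{j}(\partial_{i}\partial_{j}h)=0$, so $A$ is constant and (\ref{eq:quad}) holds. If $h$ is only continuous, its local mollifications are still affine on spheres. The polynomials (\ref{eq:quad}) form a finite dimensional space, so $h$ is locally one of them, and it is a single one because $U$ is connected. It remains to show that these densities, and all densities for $d=1$, do give equality. We do this by computing $g$.

\paragraph{Friedmann universes}

For $d=1$ we have $\Omega^{2}=2\rho(x+t)\rho(x-t)$. Let $X_{\pm}$ be the values at $x\pm t$ of a primitive of $\rho$. Then $\theta=X_{+}-X_{-}$ and
\begin{equation}
g=2\,dX_{+}dX_{-}=-d\tau^{2}+d\xi^{2},\qquad\tau=\kappa_{1}\theta,\quad\xi=(X_{+}+X_{-})/\sqrt{2}.
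\end{equation}
The metric is flat. The lines of constant $\xi$ run back to $\tau=0$ inside $\mathcal{D}$, so $\tau_{g}=\tau$.

Let now $d\geq2$, and let $h$ be the polynomial (\ref{eq:quad}). The metric $\gamma=h^{-2}dy^{2}$ on $\{h>0\}$, with the point at infinity added if $A>0$, is a standard conformal model of the simply connected space of curvature $K=4AC-|b|^{2}$. Its volume element is $\rho\,dy$, so the sources are uniform in this space. Each $B(p)$ is a geodesic ball of $\gamma$, and its geodesic center $\xi$ and radius $\eta$ are smooth coordinates on $\mathcal{D}$. Inclusion of balls reads $\mathrm{dist}_{\gamma}(\xi,\xi')\leq\eta'-\eta$. Hence $g$ has the light cones of $-d\eta^{2}+\gamma$, with $\gamma$ acting on $\xi$, and $g=a^{2}(-d\eta^{2}+\gamma)$ for some positive function $a$.

The volume $\theta$ of the ball depends only on $\eta$. Since $h$ is affine on spheres, (\ref{eq:local}) is an equality, which says that $\tau=\kappa_{d}\theta$ has unit gradient for $g$. Therefore $a=d\tau/d\eta$, and
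\begin{equation}
g=-d\tau^{2}+a^{2}\gamma,\qquad a=\kappa_{d}\,|\mathbb{S}^{d-1}|\,\mathrm{sn}_{K}(\eta)^{d-1},
\end{equation}
where $\mathrm{sn}_{K}(\eta)$ is $\sin(\sqrt{K}\eta)/\sqrt{K}$, $\eta$ or $\sinh(\sqrt{-K}\eta)/\sqrt{-K}$ for positive, zero or negative $K$. The lines of constant $\xi$ again run back to $\tau=0$ inside $\mathcal{D}$. Thus $\tau_{g}=\tau$, and (C) is proved.

For constant $\rho$, with $\omega_{d}$ the volume of the unit ball, we obtain
\begin{equation}
\tau=\kappa_{d}\,\rho\,\omega_{d}\,t^{d},\qquad g=-d\tau^{2}+d^{2}(\kappa_{d}\,\rho\,\omega_{d})^{2/d}\,\tau^{2-2/d}\,dx^{2}.\label{eq:flrw}
\end{equation}
This also follows directly from (\ref{eq:g}), since $\mu_{p}$ is uniform and $\Omega=\kappa_{d}\partial_{t}\theta$. In units with one cell per unit volume the metric is $N^{2}g$, so each step of the emergent time lasts asymptotically $\kappa_{d}$. A flat universe of pressureless matter expands as $\tau^{2/d}$, and $2/d=1-1/d$ only for $d=3$. In three space dimensions the limit is therefore the Einstein--de Sitter universe, with scale factor $\tau^{2/3}$ and cosmic time $(\pi/105)^{1/4}\alpha$. This statement is kinematic: no field equation has been assumed or derived.

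\paragraph{Crystal rigidity}

The continuum limit sees only the density of the sources. We now show that the order retains the position of each one. We say that $V$ has \emph{no large voids} if its first horizon is sublinear,
\begin{equation}
T_{V}^{1}(x)=\mathrm{dist}(x,V)=o(|x|),\qquad|x|\to\infty.\label{eq:voids}
\end{equation}
This covers lattices, quasicrystals and almost every Poisson sample of constant density. Genericity is no longer required.

\medskip
\noindent\textbf{(D)} \emph{Let $d\geq2$, let $V\subset\mathbb{R}^{d}$ have no large voids, and let $V'$ be any locally finite subset of any Euclidean space. Every order isomorphism $\mathcal{L}_{V}\to\mathcal{L}_{V'}$ is induced by a bijection $f:V\to V'$ that multiplies all distances by the same constant.}
\medskip

This is a discrete analogue of the Alexandrov--Zeeman theorem on the causal automorphisms of Minkowski space \cite{Alexandrov,Zeeman}, which also fails for $d=1$. The closest discrete results we know concern order types and distance comparisons. Goaoc and Padrol \cite{GP} recover a finite configuration up to affine maps from the order types of all its finite extensions, and review earlier rigidity results for grids and measures. Kleindessner and von Luxburg \cite{KL} recover a set that becomes dense from comparisons of its distances. In (D) the set is fixed and discrete, the recovery is exact, and neither the density nor the dimension of $V'$ is prescribed.

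The isomorphism maps atoms to atoms, so it is $S\mapsto f(S)$ for a bijection $f$. We replace the space of $V'$ by the affine hull of $V'$, say $\mathbb{R}^{d'}$, which does not change the crystal. Choose $d+1$ affinely independent sources in $V$. Every subset of them is cut out by a ball, so the same holds for their images. When two balls cut out complementary subsets, the difference of the two functions $|y-x|^{2}-t^{2}$ is affine in $y$ and strictly separates these subsets. Hence the images are affinely independent, and $d'\geq d$.

By (\ref{eq:voids}), for each $x\in\mathbb{R}^{d}$ we can choose sources $v_{R}(x)\in V$ with
\begin{equation}
v_{R}(x)/R\longrightarrow x,\qquad R\to\infty.\label{eq:vR}
\end{equation}
We also use the compact set $\mathcal{Q}$ of polynomials $-A|y|^{2}+b\cdot y+C$ with $A\geq0$ and $A^{2}+|b|^{2}+C^{2}=1$. Every closed ball is $\{Q\geq0\}$ for some $Q\in\mathcal{Q}$.

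The first step is to pull back half spaces. Fix $e\in\mathbb{S}^{d'-1}$. Choose a level $\beta$ that is not a value of $e\cdot f$ and for which both sets $V_{\pm}=\{y\in V:\,\pm(e\cdot f(y)-\beta)>0\}$ are nonempty. One of them is infinite, say $V_{+}$, the other case being symmetric. Growing balls tangent to the hyperplane at a fixed point exhaust $f(V_{+})$. So $V_{+}$ is an increasing union of elements of $\mathcal{L}_{V}$. A limit point $Q\in\mathcal{Q}$ of their polynomials is nonnegative on $V_{+}$ and nonpositive on $V_{-}$. It has $A=0$ because $V_{+}$ is unbounded, and $b\neq0$ because both sets are nonempty. Hence there are a unit vector $n$ and a number $\beta_{0}$ with
\begin{equation}
n\cdot y\geq\beta_{0}\ \text{ on }V_{+},\qquad n\cdot y\leq\beta_{0}\ \text{ on }V_{-}.\label{eq:sep}
\end{equation}
The vector $n$ is unique and independent of $\beta$. Indeed, suppose that levels $\beta\leq\tilde{\beta}$ gave vectors $n\neq\tilde{n}$. For large $R$ the source $v_{R}(\tilde{n}-n)$ would lie in both $\tilde{V}_{+}$ and $V_{-}$, which are disjoint. We write $n=\psi(e)$. Placing $\beta$ between two values of $e\cdot f$, we find for all $y,y'\in V$
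\begin{equation}
\psi(e)\cdot(y'-y)>0\quad\Longrightarrow\quad e\cdot(f(y')-f(y))\geq0.\label{eq:mono}
\end{equation}

The map $\psi$ is odd. It is also continuous. To see this, let $e_{j}\to e$ and $\psi(e_{j})\to n$. For $y_{\pm}\in V_{\pm}$ we eventually have $e_{j}\cdot f(y_{+})>e_{j}\cdot f(y_{-})$, and (\ref{eq:mono}) gives $n\cdot y_{+}\geq n\cdot y_{-}$. So $n$ satisfies (\ref{eq:sep}) and equals $\psi(e)$. By the Borsuk--Ulam theorem there is no continuous odd map from a sphere to a sphere of lower dimension. It follows that $d'=d$. It also follows that $\psi$ is onto, since a map missing a pair of poles could be projected to the equator.

The second step is to show that $f$ is linear at large scales. Call $u\neq0$ \emph{regular} if $\{e:\,\psi(e)\cdot u=0\}$ has measure zero. By Fubini's theorem almost every $u$ is regular. For such $u$ the open set $E_{u}=\{e:\,\psi(e)\cdot u>0\}$ has half the measure of the sphere, because $\psi$ is odd. Put $F_{R}=f\circ v_{R}$. By (\ref{eq:vR}) and (\ref{eq:mono}), any limit point $w$ of the directions of $F_{R}(x+u)-F_{R}(x)$ satisfies $e\cdot w\geq0$ on $E_{u}$. Then $E_{u}$ is, up to a null set, the hemisphere with pole $w$. So $w=w(u)$ is unique and independent of $x$:
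\begin{equation}
\frac{F_{R}(x+u)-F_{R}(x)}{|F_{R}(x+u)-F_{R}(x)|}\longrightarrow w(u).\label{eq:dir}
\end{equation}
If $u,u'$ are regular and linearly independent, the open sets $E_{u}\cap E_{u'}$ and $E_{u}\cap E_{-u'}$ are nonempty, because $\psi$ is onto. Hence $w(u)\neq\pm w(u')$.

Fix a regular $u_{0}$ and normalize,
\begin{equation}
G_{R}(x):=\frac{F_{R}(x)-F_{R}(0)}{|F_{R}(u_{0})-F_{R}(0)|}.
\end{equation}
Suppose that $G_{R}$ converges at $x_{1}$ and $x_{2}$, and that $x-x_{1}$, $x-x_{2}$ are regular and independent. By (\ref{eq:dir}), $G_{R}(x)$ is the common point of two lines whose base points converge and whose directions converge to independent vectors. So $G_{R}(x)$ converges. Starting from $0$ and $u_{0}$ we get convergence for almost every $x$, and a second application gives it for every $x$. Call the limit $G$.

For regular $u$ the increment $G(x+u)-G(x)$ is a multiple of $w(u)$. If $u,u'$ are regular and independent, the vector
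\begin{equation}
G(x+u+u')-G(x+u)-G(x+u')+G(x)
\end{equation}
is thus a multiple of both $w(u)$ and $w(u')$, and vanishes. For regular $u$ the function $x\mapsto G(x+u)-G(x)$ is then invariant under almost every translation. A subgroup of $\mathbb{R}^{d}$ of full measure is all of $\mathbb{R}^{d}$, so this function is the constant $G(u)$. The vectors $u$ with this property form another subgroup of full measure. Hence $G$ is additive.

By (\ref{eq:mono}), $e\cdot G(u)\geq0$ on the open half space $\psi(e)\cdot u>0$. An additive function bounded below on an open set is linear, so $G(x)=Lx$ for a matrix $L$, and $L\neq0$ because $|G(u_{0})|=1$. The same inequality says that $L^{\mathsf{T}}e$ is a nonnegative multiple of $\psi(e)$. It is nonzero for a dense set of $e$, so by continuity $\psi$ takes its values in the range of $L^{\mathsf{T}}$. Since $\psi$ is onto, $L$ is invertible and $\psi(e)=L^{\mathsf{T}}e/|L^{\mathsf{T}}e|$.

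The third step returns to the individual sources, for which (\ref{eq:mono}) holds with no error term. It now says that $e\cdot L(y'-y)>0$ implies $e\cdot(f(y')-f(y))\geq0$, for every $e$. Therefore, for $y\neq y'$,
\begin{equation}
f(y')-f(y)=\lambda_{yy'}\,L(y'-y),\qquad\lambda_{yy'}>0.
\end{equation}
Summing around a nondegenerate triangle shows that its three factors are equal. By (\ref{eq:voids}), $V$ is not contained in finitely many lines. Any two pairs of sources can thus be linked by such triangles, using a source off the lines that their points span. So $\lambda_{yy'}=\lambda$ is constant, and $f$ is affine.

Finally, let $\Gamma=\{y:\,|\lambda Ly|\leq1\}$. The image of $V\cap R\Gamma$ is cut out of $V'$ by a ball, so $V\cap R\Gamma\in\mathcal{L}_{V}$. Choose $Q_{R}\in\mathcal{Q}$ such that, for $y\in V$, $Q_{R}(y/R)\geq0$ exactly when $y/R\in\Gamma$. By (\ref{eq:vR}), a limit point $Q\in\mathcal{Q}$ is nonnegative inside $\Gamma$ and nonpositive outside. It vanishes on $\partial\Gamma$, so the ellipsoid $\Gamma$ is a ball. Then $L$ is a multiple of an orthogonal matrix, and (D) is proved.

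\paragraph{Large voids}

For no $\delta>0$ can (\ref{eq:voids}) be replaced in (D) by the condition $T_{V}^{1}(x)\leq\delta|x|$ for $|x|\geq1$. To see this, take $\delta<1/4$ and a finite $\delta$-dense subset $W_{0}$ of the shell $1\leq|x|<2$. The set
\begin{equation}
W:={\textstyle \bigcup_{\,j\geq0}}\,2^{j}W_{0}
\end{equation}
satisfies the weaker condition. We shall add a source that can move without changing the crystal.

The sphere through affinely independent points $2^{j_{0}}w_{0},\dots,2^{j_{d}}w_{d}$, with $w_{i}\in W_{0}$, is given by a determinant. The coefficient vector of its equation is a finite sum $\sum_{n}c_{n}2^{n\cdot j}$ over multi--indices $n$, with vectors $c_{n}$ that depend only on the $w_{i}$. From any sequence of these spheres, extract a subsequence on which the $w_{i}$ are fixed and each integer $(n-n')\cdot j$ is constant or tends to $\pm\infty$. Group the terms whose powers of two have constant ratios. The dominant group with nonzero sum gives the limit direction, which is that of a rational combination of the $c_{n}$. So the normalized equations have a countable compact closure, and the union of the zero sets of its elements is closed and of measure zero. There is therefore an open ball $O$ that meets neither $W$ nor any of these spheres.

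The cells of $W$ with $S\neq\emptyset$ are bounded. Indeed, let $B(x,t)$ contain a given $w\in S$. It contains a ball of radius $t/2$ whose center has norm between $t/2$ and $3t/2+|w|$. For large $t$ this ball contains a source of norm at least $(1-\delta)t/2$, which cannot belong to the finite set $S$. In the coordinates (\ref{eq:lift}) the closure of each such cell is thus the convex hull of its cusps.

Now add a source $y\in O$. For nonempty $S\in\mathcal{L}_{W}$, the set $S\cup\{y\}$ is in the new crystal exactly when $H_{y}>0$ at one of these cusps, and $S$ is in it exactly when $H_{y}<0$ at one of them. The only other elements are $\emptyset$ and $\{y\}$. None of the signs changes as $y$ moves in $O$. Moving $y$ while fixing $W$ is therefore an isomorphism of crystals that no similarity induces.

Statement (D) shows that, without large voids and for $d\geq2$, the crystal has no elastic deformations: every displacement of the sources other than a similarity changes the family of cells. The proof uses all ages at once. We leave open how precisely the cells below a given age locate the sources.

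\end{document}
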